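# The exact diameter of Hamiltonian cycle reconfiguration in rectangular grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazazi proved that any two Hamiltonian cycles of the $m\times n$ grid, $m\le n$, are joined by at most $mn^2$ double switches. We determine the worst case exactly for all $m$ and $n$. It equals $m^2n/8-m^3/24+O(n)$. We also prove that the two local moves of Nishat and Whitesides, flips and transposes, already connect all Hamiltonian cycles. At most $\frac34m^2n$ of them are needed, which is optimal up to a constant factor.

## 1. Introduction

Let $G$ be the grid graph with $m\times n$ vertices, where $2\le m\le n$ and $mn$ is even. A *box* is a bounded face of $G$. A box is *switchable* in a 2-factor if exactly two of its sides belong to the 2-factor and these sides are parallel. *Switching* the box replaces them by the other two sides. A *double switch* is a sequence of two switches that turns a Hamiltonian cycle into a Hamiltonian cycle. Let $d(H,K)$ be the least number of double switches that turn $H$ into $K$.

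Whether two switches form a double switch depends, in general, on the whole cycle. Two special cases can be recognized locally. A *leaf* is a box with exactly three sides in the cycle, and its fourth side is its *open side*. Let $Y$ be a leaf.

- If the box $X$ across the side opposite the open side is switchable, then switching $X$ and then $Y$ is a **flip**.
- If the box across the open side and a box across a perpendicular side are both switchable, then switching these two boxes is a **transpose**.

A flip cuts two consecutive vertices out of the cycle and inserts them into another edge. A transpose does the same with four vertices. So both are double switches. The reverse of each is a move of the same kind.

**Previous results.** Nishat and Whitesides [3] proved that flips and transposes connect a restricted class of Hamiltonian cycles, the 1-complex ones. Nishat [4] settled reconfiguration in grids of width 3 and 4. Kazazi [1, 2] proved connectivity under general double switches for all rectangles, with $d(H,K)\le mn^2$. To my knowledge this is the best previous general bound, and connectivity under flips and transposes alone was not known.

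**New results.**

**Theorem 1.** *The maximum of $d(H,K)$ over all Hamiltonian cycles $H,K$ of $G$ is exactly*

$$
D(m,n)=\begin{cases}
\dfrac{m^2n}{8}-\dfrac{m^3+20m}{24}+1, & m\equiv0\pmod 4,\\[2ex]
\dfrac{(m^2-4)n}{8}-\dfrac{m^3+8m}{24}+1, & m\equiv2\pmod 4,\\[2ex]
\dfrac{(m^2-5)n}{8}-\dfrac{m^3-m}{24}-\Big\lfloor\dfrac{m-3}{4}\Big\rfloor, & m\text{ odd}.
\end{cases}
$$

For fixed width the diameter is therefore linear in $n$, where the previous bound was quadratic. For squares it is $n^3/12+O(n)$.

**Theorem 2.** *Any two Hamiltonian cycles of $G$ are joined by at most $\frac34m^2n$ flips and transposes.*

By Theorem 1, the order $m^2n$ in Theorem 2 is best possible for $m\ge3$. Section 7 adds that the three-dimensional conjecture in [1] is false as stated.

**Method and credit.** The main tool is the height function of a 2-factor. This is a standard device, analogous to Thurston's height function for tilings [5]. Sheffield [6] used it to find Hamiltonian cycles in grid graphs, and Parlier and Zappa [7] studied the corresponding diameter problem for dominoes. The difficulty here is that the 2-factor must be connected after every second switch. We show that this requirement costs nothing when the target is one of two spiral cycles (Proposition 7). These spirals are instances of Kazazi's canonical forms [1].

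Section 6 uses the familiar Hamiltonian cycle around a spanning tree (see [8]) and the classical idea of transforming spanning trees by moving leaves (see [9]). All proofs are self-contained.

For $m=2$ there is only one Hamiltonian cycle, and both theorems are trivial. From now on $m\ge3$ and $r=\lfloor m/2\rfloor$.

## 2. Height functions

Give $G$ the vertex set $\{1,\dots,a\}\times\{1,\dots,b\}$, where $\{a,b\}=\{m,n\}$ and **$b$ is even**. For $0\le x\le a$ and $0\le y\le b$, the *cell* $(x,y)$ is the square $[x,x+1]\times[y,y+1]$. It is *even* or *odd* according to the parity of $x+y$. The boxes of $G$ are the *inner* cells, and the other cells are *outer*. Two cells are *neighbours*, or *adjacent*, if they share a side.

Let $p,q$ be neighbours with common side $e$. Put $\sigma(p,q)=1$ if $p$ is odd and $e$ is horizontal, or if $p$ is even and $e$ is vertical. Otherwise put $\sigma(p,q)=-1$. Then $\sigma(q,p)=-\sigma(p,q)$.

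Let $F$ be a 2-factor, and let $F(e)$ be the multiplicity of $e$ in $F$. Some auxiliary 2-factors below have doubled edges. The *height function* $h=h_F$ is defined by $h(0,0)=0$ and

$$h(p)-h(q)=\sigma(p,q)\,\big(2F(e)-1\big).\tag{1}$$

This definition is consistent. As we go around a vertex of $G$, the sign $\sigma$ is constant, so the four increments sum to $\pm(2\cdot2-4)=0$. The height of a cell has the parity of the cell.

If $F$ has no doubled edge, (1) gives the following facts.

**(H1)** Neighbouring heights differ by 1. A horizontal edge is in $F$ exactly when its odd cell is the higher one. A vertical edge is in $F$ exactly when its even cell is the higher one.

**(H2)** The outer heights do not depend on $F$. They lie in $\{0,1\}$ in the top and bottom rows, and in $\{-1,0\}$ in the left column. In the right column they lie in $\{-1,0\}$ if $a$ is even, and in $\{1,2\}$ if $a$ is odd.

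**(H3)** An inner cell is switchable exactly when it is a local maximum or minimum of $h$. Switching it lowers or raises it by 2, respectively, and changes no other height.

Put $\|H-K\|=\frac12\sum_p|h_H(p)-h_K(p)|$. By (H3),

$$d(H,K)\ge\tfrac12\|H-K\|.\tag{2}$$

In the next three lemmas $H$ is a Hamiltonian cycle.

**Lemma 3.** *Let $X,Y$ be adjacent inner cells whose common side is in $H$. Suppose that $X$ is a local maximum and the three other neighbours of $Y$ are lower than $Y$. Then lowering $X$ and then $Y$ is a flip. The same holds with the order of heights reversed.*

*Proof.* The cell $X$ is switchable. After it is switched, $Y$ is a local maximum, hence switchable, and the common side is absent. So $Y$ was a leaf whose open side is opposite the common side. ∎

**Lemma 4.** *If the largest inner height is $t\ge2$, some flip lowers a cell of height $t$ and a cell of height $t-1$. If the smallest inner height is $t\le-2$, some flip raises a cell of height $t$ and a cell of height $t+1$.*

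*Proof.* By (H2), every inner cell of height $t$ is a local extremum. By (H1), either all these cells have their vertical sides in $H$, or all have their horizontal sides in $H$.

In the vertical case let $X$ be a leftmost such cell, and let $Y$ be its left neighbour. Here $t$ is an even maximum or an odd minimum, so $h(Y)\ge1$ or $h(Y)\le-2$.

In the horizontal case let $X$ be a topmost such cell, and let $Y$ be its upper neighbour. Here $h(Y)\ge2$ or $h(Y)\le-1$.

In both cases $Y$ is inner, by (H2). By the choice of $X$ and (H2), no other neighbour of $Y$ has height $t$. So Lemma 3 applies. ∎

The next lemma is a form of the exchange property of spanning trees.

**Lemma 5.** *Let $K\ne H$ be a Hamiltonian cycle. Suppose that the cells where $h_H\ne h_K$ are pairwise non-adjacent. Then some double switch of $H$ changes two of these cells to their heights in $K$.*

*Proof.* At each such cell the four neighbouring heights must be equal, so the cell is switchable. These cells share no sides, and switching all of them turns $H$ into $K$.

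Switch one of them. By the Jordan curve theorem, $H$ traverses its two sides in opposite directions, so the result consists of two cycles. Since $K$ is connected, it has an edge joining these two cycles. That edge is a side of one of the remaining cells. The two present sides of that cell lie on different cycles, so switching it merges them. ∎

## 3. Rings and spirals

Put $x'=\min(x,a-x)$ and $y'=\min(y,b-y)$. For $0\le k\le r$, let $A_k$ be the set of cells with $\min(x',y')=k$. For $1\le k\le r$, *ring $k$* is the cycle bounding the rectangle $[k,a+1-k]\times[k,b+1-k]$. It separates $A_{k-1}$ from $A_k$.

If $m$ is even, the rings cover all vertices, and we put $s=0$. If $m$ is odd, then $a=m$, and the remaining vertices form a vertical *central path* with $2s=n-m+1$ vertices. The $s$ edges of its perfect matching are called *dominoes*.

Let $R$ be the 2-factor formed by the rings and two copies of each domino. For any 2-factor $F$ put

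$$g_F=\tfrac12(h_F-h_R).$$

This function is integer-valued and vanishes on $A_0$.

```
┌─────────┐    ┌─────────┐    ┌───┐ ┌───┐    ┌─┐ ┌─┐ ┌─┐
│ ┌─────┐ │    │ ┌─────┐ │    └─┐ └─┘ ┌─┘    │ └─┘ └─┘ │
│ │ ┌─┐ │ │    │ └───┐ │ │    ┌─┘ ┌─┐ └─┐    └─────┐ ┌─┘
│ │ └─┘ │ │    └─────┘ │ │    └─┐ │ │ ┌─┘    ┌─────┘ └─┐
│ └─────┘ │    ┌───────┘ │    ┌─┘ │ │ └─┐    │ ┌─┐ ┌─┐ │
└─────────┘    └─────────┘    └───┘ └───┘    └─┘ └─┘ └─┘
     R              Z+             H+             H-
```

*Figure: the $6\times6$ grid. The cycles $H^\pm$ of Section 5 are at distance $D(6,6)=14$.*

### Types

A cell is a *corner cell* if $x'=y'$, and a *side cell* otherwise. The *ring sides* of a side cell are its vertical sides if $x'<y'$, and its horizontal sides if $y'<x'$. Its other two sides are *spokes*. Spokes do not belong to $R$.

A side cell $p$ has *type* $\tau(p)=1$ if it is odd with $x'<y'$, or even with $y'<x'$. Otherwise $\tau(p)=-1$. If $q$ is the neighbour of $p$ across $e$, then (1) gives

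$$
g_F(p)-g_F(q)=\begin{cases}\tau(p)\,F(e),& e\text{ a spoke of }p,\\ \tau(p)\,\big(R(e)-F(e)\big),& e\text{ a ring side of }p.\end{cases}\tag{3}
$$

In particular, a switch that replaces the ring sides of $p$ by its spokes adds $\tau(p)$ to $g_F(p)$. When a ring side is a doubled edge, such a switch removes one copy of it.

For $k<r$, the set $A_k$ has four corner cells, and its $|A_k|-4$ side cells alternate in type in their cyclic order.

### The two spirals

The *marked* cells are the following:

- for $1\le k<r$, the cells $p_k^+=(k,k+1)$ and $p_k^-=(k+1,k)$, which have types $+1$ and $-1$;
- for each domino, the two cells $(r,y)$ and $(r+1,y)$ having it as a side, which have types $+1$ and $-1$.

For $\varepsilon=\pm1$, let $Z^\varepsilon$ be obtained from $R$ by switching all marked cells of type $\varepsilon$. These cells share no sides. The switches join each ring to the next and each domino to ring $r$. So $Z^+$ and $Z^-$ are Hamiltonian cycles.

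We need their heights. For a set $S$ of cells, define $\eta_S$ as follows. Outside $S$ it is $0$ on even cells and $1$ on odd cells. On $S$ it is $2$ on even cells and $-1$ on odd cells. Suppose $\nu$ of the two cells at an edge lie in $S$. With $h=\eta_S$, formula (1) gives this edge multiplicity $\nu$ if it is vertical, and $1-\nu$ if it is horizontal.

Take $S=\{x'<y',\ x'+y'\text{ odd}\}$. Then $\nu=2$ on dominoes, $\nu=1$ on vertical ring edges and on horizontal non-ring edges, and $\nu=0$ elsewhere. Hence $h_R=\eta_S$.

Switching a marked cell toggles its membership in $S$. Put

$$(\alpha,c)=(3,\,r+1)\ \text{ for }Z^+,\qquad(\alpha,c)=(-1,\,r+2)\ \text{ for }Z^-.$$

Put $c'=c$ if $a$ is odd, and $c'=a/2$ if $a$ is even. The height function of the spiral is then $\eta_{S'}$, where the inner cells of $S'$ are those of the two sets

$$
\begin{aligned}
L&=\{\text{inner }(x,y):\ x+y\text{ odd},\ \ x\le c-2,\ \ x+\alpha\le y\le b-1-x\},\\
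M&=\{\text{inner }(x,y):\ x+y+a\text{ odd},\ \ x\ge c',\ \ a+1-x\le y\le b-1-a+x\}.
\end{aligned}\tag{4}
$$

Call a set of inner cells *left-closed* if, with each cell $p$, it contains those of $p+(-1,1)$, $p+(-1,-1)$, $p+(-2,0)$ that are inner. Define *right-closed* symmetrically. By (4), $L$ is left-closed and $M$ is right-closed.

We also use a symmetry that reverses the order of heights, which we call the *mirror*. For even $a$ it is the reflection $(x,y)\mapsto(y,x)$ onto the $b\times a$ grid, and it replaces $h$ by $-h$. For odd $a$ it is the reflection $(x,y)\mapsto(a-x,y)$ of cells, and it replaces $h$ by $1-h$.

**Lemma 6.** *Let $z$ be the height function of $Z^+$, of $Z^-$, or of the mirror image of either.*

*(i) If $a$ is even, then $|z|\le1$. The inner cells with $z=-1$ form the union of a left-closed set and a right-closed set.*

*(ii) If $a$ is odd, then $-1\le z\le2$. The inner cells with $z=-1$ form a left-closed set $L$, and those with $z=2$ form a right-closed set $M$.*

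*(iii) Let $a$ be odd, and let $Y$ be an inner cell with $z(Y)=0$. If both rays $\{Y+i(1,1):i\ge1\}$ and $\{Y+i(1,-1):i\ge1\}$ meet $M$, then $z(Y-(1,0))=-1$.*

*Proof.* Parts (i) and (ii) follow from (4). For even $a$, the mirror image of $Z^\pm$ is the spiral $Z^\mp$ of the $b\times a$ grid. For odd $a$, statement (ii) is invariant under the mirror.

We prove (iii) first for $Z^\pm$, with $Y=(x,y)$. The two rays give $a+1-x\le y\le b-1-a+x$. Since $Y\notin M$, we have $x\le c-1$. As $a\ge2r+1$, for both values of $(\alpha,c)$ we obtain

$$y\ge2r+2-x\ge x-1+\alpha,\qquad y\le b-2r-2+x\le b-x.$$

So $(x-1,y)$ lies in $L$ or is an odd cell of the left outer column. In both cases it has height $-1$.

For the mirror images we must prove the reflected statement about $Z^\pm$. Let $(x,y)$ be an inner cell with $z=1$ whose two leftward diagonal rays meet $L$. We must show that $z(x+1,y)=2$.

The rays give $x+\alpha\le y\le b-1-x$. Since $(x,y)\notin L$, we have $x\ge c-1$. These inequalities imply $b>2r$, so $a=m=2r+1$. Then

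$$y\ge x+\alpha\ge a-x,\qquad y\le b-1-x\le b-a+x.$$

So $(x+1,y)$ lies in $M$ or is an even cell of the right outer column. In both cases it has height 2. ∎

## 4. The exact distance to a spiral

**Proposition 7.** *For every Hamiltonian cycle $H$ and each $Z\in\{Z^+,Z^-\}$,*
$$d(H,Z)=\tfrac12\|H-Z\|.$$

*Proof.* Write $h=h_H$ and $z=h_Z$. Call a double switch of $H$ *good* if it decreases $\|H-Z\|$ by 2. By (2) and induction, it suffices to find a good double switch whenever $H\ne Z$. We may therefore assume that **no flip or transpose is good**.

Steps 1–3 use only this assumption and Lemma 6, so they also apply to the mirror images of $H$ and $Z$. Note that any cell with $h\ne z$ is inner.

**Step 1. We have $h\le2$ if $a$ is even, and $h\le3$ if $a$ is odd.**

Otherwise the lowering flip of Lemma 4 acts on two cells whose heights exceed $\max z$, so it is good.

Let $B$ be the set of cells with $z=0$ that have a neighbour with $h=3$. Every cell of $B$ has $h=2$ and is inner. If $a$ is even, then $B$ is empty. So in Steps 2 and 3 we may assume that $a$ is odd.

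**Step 2. If $Y\in B$, then $h(Y+(1,0))=3$.**

Since $M$ is right-closed, (H2) gives

$$z(Y+(-1,\pm1))=0\qquad\text{for all }Y\in B.\tag{5}$$

First consider cells $Y\in B$ that have a vertical neighbour $X=Y-(0,\delta)$ of height 3, where $\delta=\pm1$. Suppose one of them has $h(Y+(1,0))=1$, and choose a leftmost such $Y$. By (H1), $H$ contains the right side of $Y$ and the side shared with $X$. Let $U=Y+(0,\delta)$ and $V=Y-(1,0)$ be the two remaining neighbours. There are four cases.

- If $h(U)=h(V)=1$, then lowering $X$ and $Y$ is a good flip, by Lemma 3.
- If $h(U)=3$ and $h(V)=1$, then $H$ contains all four sides of $Y$, which is impossible.
- If $h(U)=h(V)=3$, then $Y$ is a leaf that is open towards $V$. Both $V$ and $X$ are local maxima, so lowering them is a good transpose.
- If $h(U)=1$ and $h(V)=3$, consider $Y+(-1,\delta)$. It has $z=0$ by (5), a vertical neighbour $V$ of height 3, and a right neighbour $U$ of height 1. This contradicts the choice of $Y$.

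So the claim holds whenever $Y$ has a vertical neighbour of height 3.

It remains to treat the case $h(Y-(1,0))=3$. By (5), the case just proved applies to $Y+(-1,1)$, and it gives $h(Y+(0,1))=3$. It therefore applies to $Y$ as well.

**Step 3. The structure of $B$.**

Let $Y\in B$. By Step 2, the cell $Y+(1,0)$ is inner and all its neighbours have $h=2$. Hence

$$\text{each of }Y+(1,1),\ Y+(1,-1),\ Y+(2,0)\text{ lies in }B\text{ or has }z=2.\tag{6}$$

The cells $Y+(1,\pm1)$ have $h=2$ and are not in the right outer column. So they are inner, and they lie in $B\cup M$. By iteration, both rightward diagonal rays from $Y$ meet $M$. Lemma 6(iii) now gives

$$z(Y-(1,0))=-1\qquad\text{for all }Y\in B.\tag{7}$$

**Step 4. An intermediate Hamiltonian cycle.**

Start from $Z$ and process the cells $Y\in B$ in order of decreasing first coordinate. For each one, raise $W=Y-(1,0)$ from $-1$ to $1$, and then raise $Y$ from $0$ to $2$. We check with Lemma 3 that this is a flip.

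The cell $W$ is inner, because $h(W)\ge1>z(W)$. Its neighbours have $z=0$ by (7), and none of them has been raised yet. So $W$ is a local minimum, and by (H1) its common side with $Y$ is in the current cycle. Each other neighbour of $Y$ is the left neighbour of one of the three cells in (6). That cell has already been processed or has $z=2$. Either way, its left neighbour currently has height 1, as required.

Let $P$ be the set of raised cells. Then $h\ge z+2$ on $P$. The mirror argument gives a set $N$, with $h\le z-2$ on $N$, whose cells can each be lowered once by a sequence of flips starting from $Z$.

The function $h-z$ changes by at most 2 between neighbours. So no cell of $P$ shares a side with a cell of $N$, and both sequences of flips can be performed one after the other. The result is a Hamiltonian cycle $\tilde Z$ whose height $\tilde z$ lies between $z$ and $h$ at every cell.

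Moreover $\tilde Z\ne H$. Otherwise at least one flip was performed, since $H\neq Z$, and undoing the last one would be a good flip.

**Step 5. The cells with $h\ne\tilde z$ are pairwise non-adjacent.**

Suppose that $p,q$ are adjacent cells of this kind. Then $h-\tilde z$ has the same sign at both. By mirror symmetry we may assume $h>\tilde z\ge z$ at both. Name them so that $h(p)=h(q)+1$. We have $h(q)\ge z(q)+2\ge1$.

If $h(p)=3$, then $z(q)=0$, so $q\in B$ and $\tilde z(q)=2=h(q)$. This is a contradiction. Hence $h(p)=2$ and $z(q)=-1$. Also $p\notin B$, since $\tilde z(p)<2$.

By Lemma 6, $q$ lies in a left-closed or right-closed set $L_0$ of cells with $z=-1$. We treat the left-closed case. The right-closed case is needed only for even $a$, where $B$ is empty, and there the same argument works with left and right exchanged.

Let $Q$ be the set of cells outside $B$ that have $h=2$ and a neighbour in $L_0$. It contains $p$. Choose a leftmost $X\in Q$. Then $z(X)=0$, so $X$ is inner. Since $X\notin B$, it is a local maximum of $h$.

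Let $Y=X-(1,0)$. Then $h(Y)=1$, so $Y$ is inner by (H2). One of $Y$, $Y+(1,\pm1)$, $Y+(2,0)$ lies in $L_0$, and therefore $Y\in L_0$.

Suppose that another neighbour $X'$ of $Y$ has height 2. By the choice of $X$, we have $X'\in B$. Applying (6) to $X'$ gives $X\in B$, a contradiction. So Lemma 3 shows that lowering $X$ and $Y$ is a flip. This flip is good, contrary to our assumption. This proves Step 5.

Lemma 5 now gives a double switch of $H$ that changes two heights from $h$ to $\tilde z$. Since $\tilde z$ lies between $z$ and $h$, this double switch is good. ∎

## 5. Proof of Theorem 1

Define

$$
\beta_k=\begin{cases}\frac k2|A_k|-2,& 1\le k<r,\ k\text{ odd},\\[0.5ex] \frac k2|A_k|-1,& 1\le k<r,\ k\text{ even},\\[0.5ex] \lfloor r/2\rfloor\,|A_r|+(-1)^{r+1}s,& k=r.\end{cases}
$$

For $k<r$ we have $|A_k|=2(m+n)-8k$, so

$$\sum_{k=1}^{r-1}\beta_k=\binom r2(m+n)-\frac23r(r-1)(2r-1)-(r-1)-\lfloor r/2\rfloor .$$

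If $m=2r$, then $|A_r|=n-m+1$ and $\beta_r=\lfloor r/2\rfloor(n-m+1)$. If $m=2r+1$, then $|A_r|=2(n-m+2)$ and $\beta_r=(r-\frac12)(n-m+1)+2\lfloor r/2\rfloor$. Substitution gives

$$\sum_{k=1}^r\beta_k=D(m,n).\tag{8}$$

### 5.1 The upper bound

We prove that every Hamiltonian cycle $H$ satisfies

$$d(H,Z^+)+d(H,Z^-)\le D(m,n).\tag{9}$$

Given (9), the routes from $H$ to $K$ through $Z^+$ and through $Z^-$ have total length at most $2D(m,n)$. So one of them has length at most $D(m,n)$.

Write $g=g_H$. Put $w(p)=|g(p)|$ for unmarked cells, and $w(p)=|\tau(p)g(p)-\frac12|$ for marked cells. In both cases $w(p)$ is the average of $|g(p)-g_{Z^+}(p)|$ and $|g(p)-g_{Z^-}(p)|$. By Proposition 7, the left side of (9) equals $\sum_{k=1}^r w(A_k)$, where $w(A_k)=\sum_{p\in A_k}w(p)$.

**Pointwise bounds.** On $A_k$ we have

$$-\lfloor k/2\rfloor\le\tau g\le\lceil k/2\rceil\ \text{ at side cells},\qquad |g|\le\lfloor k/2\rfloor\ \text{ at corner cells}.\tag{10}$$

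We prove this by induction on $k$, starting from $g=0$ on $A_0$. Let $p\in A_k$ be a side cell, and let $e$ be a side of $p$ on ring $k$. The cell $q\in A_{k-1}$ across $e$ is a side cell of the opposite type. By (3),

$$\tau(p)g(p)=-\tau(q)g(q)+1-H(e),\tag{11}$$

which gives the first bound. A corner cell $p\in A_k$ has neighbours $q^+,q^-\in A_{k-1}$ of types $+1$ and $-1$. By (3), $g(q^-)\le g(p)\le g(q^+)$, which gives the second bound.

Call a cell of $A_k$ *high* if $|g|>\lfloor k/2\rfloor$, and *low* if $|g|<\lfloor k/2\rfloor$. High cells occur only for odd $k$. They are side cells with $g=\tau\cdot(k+1)/2$.

**The marked cells for $k<r$.** By (3), $g(p_k^-)\le g(k,k)\le g(p_k^+)$. Call $k$ *exceptional* if all three values are zero. In that case $w(A_k)=\sum_{A_k}|g|+1$. Otherwise $\tau g\ge1$ at one of the two marked cells, and $w(A_k)\le\sum_{A_k}|g|$.

**Odd $k<r$.** Suppose that two cyclically consecutive side cells of $A_k$ are high. Their types are opposite, so their values of $g$ differ by $k+1$. By (3), this forces $k=1$, with a corner cell between them and both intervening spokes in $H$. The other two sides of that corner cell meet at a vertex of degree 2 in $G$, so they are also in $H$. Then $H$ contains a 4-cycle, which is impossible.

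So at most half of the $|A_k|-4$ side cells are high. If $k$ is exceptional, two consecutive side cells are not high, so fewer than half are high. In either case

$$w(A_k)\le\tfrac{k-1}2|A_k|+\tfrac12(|A_k|-4)=\beta_k.$$

**Even $k<r$.** The cycle $H$ contains an edge from ring $k$ to ring $k+1$. This edge is a spoke between two cells of $A_k$. Their values of $g$ differ by 1, so one of them is low. If $k$ is exceptional, there are at least three low cells. In either case $w(A_k)\le\beta_k$.

**The centre, for odd $m$.** The side cells of $A_r$ are paired across the edges $e$ of the central path. For such a pair $p,q$, formula (3) gives

$$\tau(p)g(p)+\tau(q)g(q)=R(e)-H(e).$$

If $e$ is not a domino, the right side is at most 0. Then (10) gives $w\le\lfloor r/2\rfloor$ at both cells. The same bound holds at the corner cells.

If $e$ is a domino, the right side is at least 1. Then (10) gives $1-\lceil r/2\rceil\le\tau g\le\lceil r/2\rceil$ at both cells, so

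$$w\le\lceil r/2\rceil-\tfrac12=\lfloor r/2\rfloor+\tfrac12(-1)^{r+1}.$$

There are $2s$ such cells. Hence $w(A_r)\le\beta_r$.

**The centre, for even $m$.** Let $t$ be the number of high cells in $A_r$. Then $w(A_r)\le\beta_r+t$. If $t>0$, then $r$ is odd and at least 3, and we claim that

$$w(A_{r-1})\le\beta_{r-1}-t.$$

By (10) and (11), both ring sides of a high cell of $A_r$ are absent from $H$, and neither of its two neighbours in $A_{r-1}$ is low. The vertices of ring $r$ induce a ladder in $G$. Deleting these $2t$ ring sides cuts the ladder into $t+1$ pieces.

The cycle $H$ has an edge from each piece to ring $r-1$. As in the case of even $k$, each piece therefore touches a low cell of $A_{r-1}$. A cell of $A_{r-1}$ that touches two pieces is a neighbour of a high cell, so it is not low. Hence $A_{r-1}$ has at least $t+1$ low cells.

If $r-1$ is exceptional, the three cells in that definition are low and all contain the vertex $(r,r)$. Then there are at least $t+3$ low cells. This proves the claim.

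Summing these bounds and using (8) proves (9).

### 5.2 The lower bound

For $\varepsilon=\pm1$ we construct a Hamiltonian cycle $H^\varepsilon$ with

$$\sum_{p\in A_k}\varepsilon\,g_{H^\varepsilon}(p)=\beta_k\qquad(1\le k\le r).\tag{12}$$

Then $\|H^+-H^-\|\ge2D(m,n)$ by (8), and (2) completes the proof. The construction starts from $R$ and has three stages.

**Stage 1.** For each odd $k<r$, delete ring $k+1$. For each side cell of type $\varepsilon$ in $A_k$, replace its side on ring $k$ by its other three sides. Since types alternate, the inward sides of these cells form a perfect matching of ring $k+1$. So we obtain a single cycle through all vertices of rings $k$ and $k+1$.

We compute $g$ from the outside inwards by (3). For odd $k<r$, the side cells of type $\varepsilon$ in $A_k$ have $\varepsilon g=(k+1)/2$. Every other cell of every $A_k$ has $\varepsilon g=\lfloor k/2\rfloor$. This gives (12) for odd $k<r$.

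The following edges are now present. For even $k$ with $2\le k\le r$, each side cell of type $-\varepsilon$ in $A_k$ has its side on ring $k$. For odd $k\le r$, each corner cell of $A_k$ has its sides on ring $k$. If $r$ is odd, ring $r$ is intact.

**Stage 2.** For each even $k$ with $2\le k<r$, switch $p_k^{-\varepsilon}$. Both its ring sides are present, the inward one being a side of the corner cell $(k+1,k+1)$. The switch merges the cycles through rings $k$ and $k+1$, and it decreases $\varepsilon g$ by 1 at this cell. This gives (12) for even $k<r$. All ring vertices now lie on one cycle.

**Stage 3.** For each domino, switch the adjoining cell of type $(-1)^{r+1}\varepsilon$. Its side on ring $r$ is present. The switch absorbs the domino into the cycle and adds $(-1)^{r+1}$ to $\varepsilon g$ at this cell. This gives (12) for $k=r$.

The result is the required Hamiltonian cycle, and Theorem 1 follows. ∎

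## 6. Proof of Theorem 2

Call flips and transposes *local moves*. We transform any Hamiltonian cycle into one fixed cycle by at most $\frac38m^2n$ local moves. Since local moves are reversible, this proves the theorem.

### Flattening

Apply Lemma 4 until all inner heights lie in $\{-1,0,1\}$. Call such a cycle *flat*. Each flip decreases the sum of $|h|$ over the inner even cells by 2. There are at most $mn/2$ such cells, and $|h|\le m/2+2$ by (H1) and (H2). So the number of flips is at most

$$\frac{m^2n}8+\frac{mn}2.\tag{13}$$

### Flat cycles and spanning trees

Partition the vertices of $G$ into $2\times2$ blocks. If $a$ is odd, let the blocks in the last column be three vertices wide, and call these blocks *long*. Let $\Gamma$ be the $\lfloor a/2\rfloor\times(b/2)$ grid graph whose vertices are the blocks.

Represent block $(i,j)$ by the cell $(2i-1,2j-1)$. Represent an edge of $\Gamma$ by the cell midway between its ends, called an *edge cell*. Represent a bounded face of $\Gamma$ by the cell at its centre.

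Let $F_0$ be the union of the perimeters of the blocks. Every edge cell is switchable in $F_0$, so its four neighbours have equal heights. These equalities link all inner even cells to the outer cell $(0,2)$. Hence $F_0$ has height 0 at every inner even cell, as does every flat cycle.

The only inner odd cells that are not edge cells are the cells $(a-1,y)$ with $a$ and $y$ odd. Each of them lies between heights 0 and 2, so it has height 1.

Thus every flat cycle has the form $F_T$, obtained from $F_0$ by switching the cells of some set $T\subseteq E(\Gamma)$. The 2-factor $F_T$ is the boundary of a thickening of the plane graph $(V(\Gamma),T)$. So it is a single cycle exactly when $T$ is a spanning tree.

We use two operations on spanning trees.

- **Vertex rotation.** At a vertex of degree 1, replace its tree edge by a perpendicular edge of $\Gamma$ at that vertex.
- **Face rotation.** At a bounded face with exactly three sides in $T$, add the fourth side and delete a side perpendicular to it.

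Except at a long block, the cell representing the vertex or face is a leaf of $F_T$, and the rotation is a single transpose.

At a long block, a vertex rotation takes three local moves. By symmetry and reversibility, it suffices to replace the left edge by the upper edge. Let $C$ be the cell representing the block, and put
$$W=C-(1,0),\qquad U=C+(0,1),\qquad U'=C+(1,1).$$
Perform the following moves.

1. Switch $C$ and $U'$. This is a transpose at the leaf $C+(1,0)$.
2. Switch $C$ and then $W$. This is a flip at the leaf $W$.
3. Switch $U'$ and then $U$. This is a flip at the leaf $U$.

The net effect is to switch $W$ and $U$, as required.

### Reducing the tree to a comb

Reflect the picture in the diagonal if necessary, so that $\Gamma$ has $r$ columns, numbered $0,\dots,r-1$, and $\ell=\lfloor n/2\rfloor\ge2$ rows. The long blocks form the last column if $m$ is odd, and one row if $n$ is odd.

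Give each vertical edge in column $i$ weight $2i$. Give each horizontal edge between columns $i$ and $i+1$ weight $2i+1$. If $n$ is odd, triple the horizontal weights in the row of long blocks.

Let $\Phi(T)$ be the total weight of the vertical edges in $T$ and the horizontal edges not in $T$. With $\theta=n-2\ell\in\{0,1\}$, we have

$$0\le\Phi(T)\le(\ell-1)r(r-1)+(\ell+2\theta)(r-1)^2\le n\,r(r-1)\le\frac{m^2n}4-\frac{mn}2.\tag{14}$$

Apply the following reductions as long as possible.

**(A)** If a vertex outside the last column has degree 1, and its tree edge is not its right edge, replace that edge by its right edge.

**(B)** If a bounded face has exactly three sides in $T$, including its right side, replace the right side by the missing side.

If the two exchanged edges are perpendicular, the reduction takes one rotation and decreases $\Phi$ by at least 1. If they are parallel, it takes two rotations and decreases $\Phi$ by 2. For (A) at a long block, these decreases are at least 3 and 6, respectively. So the total number of local moves is at most the initial value of $\Phi$.

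Suppose that neither reduction applies. We claim that no vertex has both its left edge and a vertical edge in $T$.

Otherwise let $v$ be a leftmost such vertex. By symmetry, assume that its upper edge is in $T$. The face to the upper left of $v$ has its right and bottom sides in $T$. Since $T$ is acyclic and (B) does not apply, the top and left sides of this face are not in $T$.

So the upper left corner $u$ of this face has neither its right edge nor its lower edge in $T$. Since (A) does not apply, $u$ has both its left edge and its upper edge in $T$. This contradicts the choice of $v$ and proves the claim.

By the claim, a path in $T$ that leaves column 0 continues horizontally to its end. Since $T$ is a spanning tree, it consists of all horizontal edges and the vertical edges of column 0. Every Hamiltonian cycle therefore reaches the same cycle $F_T$. By (13) and (14), this takes at most $\frac38m^2n$ local moves. ∎

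## 7. A parity obstruction in three dimensions

Kazazi [1] conjectured that double switches also connect the Hamiltonian cycles of three-dimensional rectangular grids. With the definition in [1], where a double switch consists of exactly two switches, this is false.

**Proposition 8.** *The Hamiltonian cycles of the $3\times3\times2$ grid are not connected under double switches.*

*Proof.* Write vertices as $(i,j,k)$. Let $E_0$ consist of the edges in the $j$-direction with $i$ odd and the edges in the $k$-direction with $i+j$ odd. Every unit square has an odd number of sides in $E_0$. So each switch changes the parity of $|H\cap E_0|$, and each double switch preserves it.

Write $ij$ for $(i,j,0)$ and $ij'$ for $(i,j,1)$. Consider the Hamiltonian cycle

$$00,\,10,\,20,\,21,\,22,\,12,\,02,\,01,\,11,\,11',\,10',\,20',\,21',\,22',\,12',\,02',\,01',\,00'.$$

Switching the square $20,21,21',20'$ reverses the segment from $21$ to $20'$. The result is a Hamiltonian cycle of the opposite parity. ∎

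This argument does not decide the amended conjecture in which single switches are also allowed.
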